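\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\def\proof{\noindent{\bf Proof --~}}
\def\cqfd{\hfill$\square$\medskip}
\def\sgn{\mathrm{sign}}
\def\eps{\varepsilon}
\def\leads{\rightsquigarrow}

\begin{document}

\begin{center}
{\LARGE Three states of a cyclic attractor\\[2mm] span a negative circuit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract:}
Richard proved that an asynchronous automata network with a cyclic
attractor has a negative circuit in its interaction graph. The circuit
can be taken among the automata that oscillate, but it need not be
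visible at any single state. We show that three states are enough. In a
Boolean network, and more generally in Thomas' multivalued model, every
cyclic attractor contains three states such that the restriction of the
network to the smallest box containing them has a negative circuit.
Hence a cyclic attractor of Hamming diameter $\delta$ forces a negative
circuit of length at most $3\delta/2$, however many automata oscillate.
No bound smaller than $\delta$ is possible. For multivalued networks in
which automata jump directly to their target values, we obtain a negative
circuit of length at most $2\delta^2$.

\section{Introduction}

In the logical approach to gene regulation \cite{TA90}, each gene is an
automaton with finitely many levels, and the automata are updated one at
a time. Activations and inhibitions are recorded in a signed directed
graph, the \emph{interaction graph}. Two rules proposed by Thomas
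\cite{T81} relate this graph to the dynamics:
\begin{enumerate}
\item a network with several stable states has a \emph{positive circuit};
\item a network with sustained oscillations has a \emph{negative circuit}.
\end{enumerate}
Both rules are now theorems on automata networks. This paper is concerned
with a finer question about the second one: \emph{how much of an
oscillation is needed to locate a negative circuit, and how long can this
circuit be?}

For the first rule the answer is classical. Any two fixed points of a
Boolean network differ on all the vertices of some positive circuit
\cite{A08}. Their Hamming distance is thus at least the length of a
shortest positive circuit, a fact that connects fixed points with
error-correcting codes \cite{GRR15}. A positive circuit can also be found
in the local interaction graph of a single state \cite{RRT08,RC07}.

Less is known for the second rule. Remy, Ruet and Thieffry \cite{RRT08}
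proved it for Boolean attractors in which each state has one successor,
and Richard \cite{R10} proved it for all cyclic attractors. The version
with a single state holds for non-expansive Boolean networks \cite{R11}
and for Boolean networks with at most five automata \cite{TFC19}. It is
false in general, both in the multivalued case \cite{R10} and in the
Boolean case \cite{Ru17,To19}. The general localization that remains
follows from \cite[Lemma~5]{R10} and is recorded in
\cite[Lemma~2]{RT23}: there is a negative circuit among the automata that
are not constant on the attractor. This involves the whole attractor, and
it says nothing on the position or the length of the circuit when all the
automata oscillate.

We prove that the whole attractor can be replaced by three of its states
(Theorem~\ref{thm:main}). This holds for the unitary dynamics used by
Thomas, and in particular for all Boolean networks. The hypothesis can
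also be weakened: it suffices that, from some state, no fixed point can be
reached without an automaton reversing its direction. It follows that a
cyclic attractor of Hamming diameter $\delta$ forces a negative circuit of
length at most $3\delta/2$ (Corollary~\ref{cor:length}), which is within a
factor $3/2$ of the optimum. For the multivalued non-unitary dynamics of
\cite[Theorem~1]{R10}, we prove the weaker bound $2\delta^2$
(Theorem~\ref{thm:jump}). Neither bound depends on the number of automata
or on the number of levels.

Section~2 contains the definitions. Section~3 proves the theorem on three
states, and Section~4 treats the non-unitary dynamics. Section~5 discusses
sharpness. We show there that two states suffice when one automaton meets
all the negative circuits; we do not know if they always do.

\section{Definitions}

We use the setting of \cite{R10}. Let $X=\prod_{i=1}^nX_i$ be a product of
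finite intervals of integers, and let $F=(f_1,\dots,f_n)$ be a map from
$X$ to itself. The elements of $X$ are the \emph{states}, and $1,\dots,n$
are the \emph{automata}. We write $e_i$ for the $i$th unit vector and set
\[
f'_i(x)=\sgn(f_i(x)-x_i)\in\{-1,0,1\}.
\]
Automaton $i$ is \emph{unstable} at $x$ if $f'_i(x)\neq0$, and
\emph{stable} otherwise.

\begin{definition}
The directed graphs $\Gamma(F)$ and $\Gamma[F]$ have vertex set $X$. For
each state $x$ and each automaton $i$ unstable at $x$, the
\emph{asynchronous graph} $\Gamma(F)$ has a transition from $x$ to
$x+(f_i(x)-x_i)e_i$, and the \emph{unitary asynchronous graph} $\Gamma[F]$
has a transition from $x$ to $x+f'_i(x)e_i$.
\end{definition}

The two graphs coincide in the Boolean case $X=\{0,1\}^n$. In either
graph, a \emph{trap domain} is a non-empty set of states that no
transition leaves, and an \emph{attractor} is an inclusion-minimal trap
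domain. An attractor is \emph{cyclic} if it has at least two states; it
then contains no fixed point of $F$.

For $A\subseteq X$, let $\Delta(A)$ be the set of automata that are not
constant on $A$. We write $\Delta(y,z)$ for $\Delta(\{y,z\})$. The
\emph{Hamming diameter} of $A$ is the maximum of $|\Delta(y,z)|$ over
$y,z\in A$.

\begin{definition}
A path of $\Gamma[F]$ is \emph{direct} if no automaton both increases and
decreases along it. We denote by $R(x)$ the set of ends of the direct
paths starting at $x$, including $x$ itself.
\end{definition}

\begin{definition}
The \emph{interaction graph} $G(F)$ has the automata as vertices. It has
an arc $(j,s,i)$, from $j$ to $i$ and of sign $s\in\{-1,1\}$, if
$s\,(f_i(z+e_j)-f_i(z))>0$ for some $z$ with $z,z+e_j\in X$.
\end{definition}

Paths and circuits may repeat vertices. Their length is their number of
arcs, and their sign is the product of the signs of their arcs. Every
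negative circuit contains an \emph{elementary} negative circuit, that is,
one without repeated vertices.

A \emph{box} is a product $Y=\prod_iY_i$ of non-empty intervals
$Y_i\subseteq X_i$. The smallest boxes containing $\{a,b\}$ and
$\{a,b,c\}$ are denoted $[a,b]$ and $[a,b,c]$. We also write $[a,b]$ for
the interval between two integers, given in any order.

\begin{definition}
For a box $Y$, the signed graph $G_Y$ has vertex set $\Delta(Y)$ and the
following arcs:
\begin{itemize}
\item $(j,s,i)$ with $j\neq i$, if $s\,(f'_i(z+e_j)-f'_i(z))>0$ for some
$z$ with $z,z+e_j\in Y$;
\item $(i,-1,i)$, if $f'_i(z)=1$ and $f'_i(z+e_i)=-1$ for some $z$ with
$z,z+e_i\in Y$.
\end{itemize}
The box $Y$ is \emph{positive} if $G_Y$ has no negative circuit.
\end{definition}

\begin{remark}\label{rem:sub}
{\rm $G_Y$ is a subgraph of $G(F)$, and it depends only on the transitions
of $\Gamma[F]$ that start in $Y$. If $Z\subseteq Y$ is a box, then $G_Z$
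is a subgraph of $G_Y$. So a box contained in a positive box is positive.}
\end{remark}

\begin{example}\label{ex:token}
Let $X=\{0,1\}^n$ with $n\geq4$, and let $F$ satisfy
$F(e_i)=e_i+e_{i+1}$ and $F(e_i+e_{i+1})=e_{i+1}$, with indices modulo
$n$. These $2n$ states form a cyclic attractor. All the automata
oscillate in it, but its Hamming diameter is $4$.
\end{example}

\section{Main result}

\begin{theorem}\label{thm:main}
Let $x\in X$. If $R(x)$ contains no fixed point of $F$, then there exist
$a,b,c\in R(x)$ such that $G_{[a,b,c]}$ has a negative circuit. In
particular, every cyclic attractor of $\Gamma[F]$ contains states $a,b,c$
such that $G_{[a,b,c]}$ has a negative circuit.
\end{theorem}

\begin{remark}
{\rm The three states need not be distinct. The conclusion says more than
that the vertices of the circuit lie in $\Delta(\{a,b,c\})$: all its arcs
remain effective when the other automata are frozen at the values they
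take in $a$, $b$ and $c$.}
\end{remark}

We give two consequences before turning to the proof.

\begin{corollary}\label{cor:length}
If $\Gamma[F]$ has a cyclic attractor of Hamming diameter $\delta$, then
$G(F)$ has a negative circuit of length at most $3\delta/2$.
\end{corollary}

\proof
Take $a,b,c$ as in Theorem~\ref{thm:main}. Each vertex of $G_{[a,b,c]}$
lies in at least two of the sets $\Delta(a,b)$, $\Delta(b,c)$,
$\Delta(a,c)$. So this graph has at most $3\delta/2$ vertices, and it has
an elementary negative circuit.
\cqfd

The same count, applied to $R(x)$, gives a fixed point theorem in which
long negative circuits are allowed.

\begin{corollary}\label{cor:fixed}
Let $T$ be a trap domain of $\Gamma[F]$ of Hamming diameter $\delta$. If
$G(F)$ has no negative circuit of length at most $3\delta/2$, then from
every state of $T$ a direct path leads to a fixed point of $F$.
\end{corollary}

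\begin{remark}
{\rm For monotone Boolean networks, the existence of a direct path to a
fixed point is due to Melliti, Regnault, Richard and Sen\'e
\cite{MRRS13}; see also \cite[Theorem~3]{MRRS16}.}
\end{remark}

The proof of Theorem~\ref{thm:main} has two parts. We first select one
state in every box, and show that these choices are coherent inside a
positive box. We then glue them by an induction that splits boxes in two,
as in the theorem of Shih and Dong \cite{SD05}. Each gluing step involves
only three states of $R(x)$. The selection is modelled on the nested least
and greatest fixed points of Boolean equation systems \cite{M97}.

We fix a reference state $x$. For a box $Y$, let $p(Y)$ be the state whose
$i$th coordinate is the element of $Y_i$ nearest to $x_i$. A \emph{sink}
of $Y$ is a state of $Y$ from which $\Gamma[F]$ has no transition to a
state of $Y$. When an automaton $v$ is given and $k\in Y_v$, we write
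$Y^k=\{y\in Y\mid y_v=k\}$.

\begin{definition}\label{def:S}
The \emph{selected state} $S(Y)\in Y$ is defined by induction on
$|\Delta(Y)|$. If $Y$ has a single state, then $S(Y)$ is this state.
Otherwise, let $v=\min\Delta(Y)$ and set
\[
d(k)=f'_v(S(Y^k))\quad(k\in Y_v),\qquad k_0=p(Y)_v,\qquad \eps=d(k_0).
\]
If $\eps=0$, let $k^*=k_0$. If $\eps\neq0$, scan the values
$k_0,k_0+\eps,k_0+2\eps,\dots$, and let $k^*$ be the first value $k$ such
that $d(k)\neq\eps$ or $k+\eps\notin Y_v$. Then $S(Y)=S(Y^{k^*})$.
\end{definition}

\begin{remark}\label{rem:sink}
{\rm If $p(Y)$ is a sink of $Y$, then $S(Y)=p(Y)$. Indeed,
$S(Y^{k_0})=p(Y)$ by induction, and therefore $k^*=k_0$.}
\end{remark}

A \emph{variation} is a pair $\alpha=(i,\eps)$, where $i$ is an automaton
and $\eps\in\{-1,1\}$. We write $-\alpha=(i,-\eps)$. The set of variations
from a state $y$ to a state $z$ is
\[
D(y,z)=\{(i,\sgn(z_i-y_i))\mid i\in\Delta(y,z)\}.
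\]
Given a box $W$, we write $(j,\eps)\leads(i,\eta)$ if the two variations
are equal, or if $G_W$ has a path from $j$ to $i$ of sign $\eps\eta$. This
relation is transitive, and $\alpha\leads\beta$ implies
$-\alpha\leads-\beta$. If $W$ is positive, then $\alpha\leads-\alpha$
never holds.

\begin{lemma}\label{lem:arc}
Let $W$ be a box and $u,w\in W$. Let $v\in\Delta(W)$ be such that
$u_v=w_v$ and $f'_v(u)<f'_v(w)$. Then $\beta\leads(v,1)$ for some
$\beta\in D(u,w)$.
\end{lemma}

\proof
Go from $u$ to $w$ by steps $\eps e_j$ with $(j,\eps)\in D(u,w)$, staying
in $[u,w]$. At one of these steps $f'_v$ increases, and then $(j,\eps,v)$
is an arc of $G_W$.
\cqfd

Let $Y$ and $Z$ be boxes, $y=S(Y)$ and $z=S(Z)$. A variation
$(i,\eps)\in D(y,z)$ is \emph{forced for $(Y,Z)$} if $z_i\notin Y_i$ or
$y_i\notin Z_i$.

\begin{lemma}\label{lem:compare}
Let $Y$ and $Z$ be boxes contained in a positive box $W$. For every
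$\alpha\in D(S(Y),S(Z))$, there is a variation $\gamma$, forced for
$(Y,Z)$, such that $\gamma\leads\alpha$.
\end{lemma}

\proof
Let $y=S(Y)$ and $z=S(Z)$. We use induction on
$|\Delta(Y)\cup\Delta(Z)|$. If this number is zero, every variation of
$D(y,z)$ is forced. Otherwise, let $v=\min(\Delta(Y)\cup\Delta(Z))$. Then
$y=S(Y^{y_v})$ and $z=S(Z^{z_v})$, and the induction hypothesis applies to
any two boxes of the form $Y^k$ or $Z^k$.

A variation forced for $(Y^{y_v},Z^{z_v})$ is forced for $(Y,Z)$, unless
its automaton is $v$. By induction and transitivity, it is thus enough to
treat the case where $\alpha$ is a variation of $v$ that is not forced for
$(Y,Z)$. Exchanging $Y$ and $Z$ if necessary, we assume $\alpha=(v,1)$.
So $y_v<z_v$ and $[y_v,z_v]\subseteq Y_v\cap Z_v$.

Let $k$ be the element of $[y_v,z_v]$ nearest to $x_v$, and let
\[
u=S(Y^k),\qquad w=S(Z^k).
\]
If $k>y_v$, then $x_v\geq k$, so $p(Y)_v\geq k$. The scan of $Y_v$ thus
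goes down through $k$, and $f'_v(u)=-1$. If $k=y_v$, then $x_v\leq y_v$,
so $p(Y)_v\leq y_v$. The scan stops at $y_v$ although $y_v+1\in Y_v$, and
thus $f'_v(u)\leq0$. In the same way, $f'_v(w)=1$ if $k<z_v$, and
$f'_v(w)\geq0$ if $k=z_v$. Since $y_v<z_v$, we have in all cases
\[
f'_v(u)<f'_v(w).
\]
By Lemma~\ref{lem:arc} and the induction hypothesis, there is a variation
$\gamma=(i,\eta)\in D(u,w)$, forced for $(Y^k,Z^k)$, such that
$\gamma\leads\alpha$. Note that $i\neq v$.

The only variation that can be forced for $(Y^{y_v},Y^k)$ or for
$(Z^k,Z^{z_v})$ is $\alpha$. By induction, $\alpha\leads\beta$ for every
$\beta\in D(y,u)\cup D(w,z)$. Since $\gamma\leads\alpha$ and $W$ is
positive, $-\gamma$ is not in this union. Hence
\[
\eta y_i\leq\eta u_i<\eta w_i\leq\eta z_i,
\]
and $\gamma\in D(y,z)$. If $\gamma$ were not forced for $(Y,Z)$, the
interval $Y_i\cap Z_i$ would contain $y_i$ and $z_i$, and therefore $u_i$
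and $w_i$. This is impossible, because $\gamma$ is forced for $(Y^k,Z^k)$.
\cqfd

\begin{lemma}\label{lem:select}
Let $Y$ be a positive box and $y=S(Y)$.
\begin{enumerate}
\item[(i)] If $Z$ is a box with $y\in Z\subseteq Y$, then $S(Z)=y$.
\item[(ii)] $y$ is a sink of $Y$.
\item[(iii)] $\Gamma[F]$ has a path from $p(Y)$ to $y$.
\end{enumerate}
\end{lemma}

\proof
(i) No variation is forced for $(Y,Z)$, so $D(y,S(Z))$ is empty by
Lemma~\ref{lem:compare}.

(ii) Suppose that there is a transition from $y$ to some $z\in Y$, and let
$Z=\{y,z\}$. Since $G_Y$ has no negative loop, $z$ is a sink of $Z$. If
$p(Z)=z$, then $S(Z)=z$ by Remark~\ref{rem:sink}. If $p(Z)=y$, then
$S(Z)=z$ by Definition~\ref{def:S}. Both cases contradict (i).

(iii) Let $t\in[p(Y),y]$ with $t\neq y$. Then $p([t,y])=t$, and
$S([t,y])=y$ by (i). By Remark~\ref{rem:sink}, $t$ is not a sink of
$[t,y]$. So there is a transition from $t$ to a state of $[p(Y),y]$ that
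is closer to $y$.
\cqfd

We now come to the gluing. From here to the end of the proof, we write
$R=R(x)$ and assume that
\begin{equation}\label{eq:H}
\text{the box $[a,b,c]$ is positive for all $a,b,c\in R$.}
\end{equation}
A general box $Y$ need not be positive, so $S(Y)$ may be of no use. We
look instead for a state that is selected in all the small boxes around
it.

\begin{definition}
A \emph{leader} of a box $Y$ is a state $y\in Y\cap R$ such that $S(Z)=y$
for every $r\in R$ and every box $Z$ with $y\in Z\subseteq Y\cap[y,r]$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $Y$ be a box, and let $P$ and $Q$ be the two boxes obtained by
splitting one interval $Y_v$ into two non-empty intervals. If $y$ is a
leader of $P$ and $z$ is a leader of $Q$, then $y$ or $z$ is a leader of
$Y$.
\end{lemma}

\proof
The box $B=[y,z]$ is positive. Since $y$ and $z$ are leaders,
\[
S(B\cap P)=y,\qquad S(B\cap Q)=z.
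\]
As $S(B)$ lies in $P$ or in $Q$, Lemma~\ref{lem:select}(i) shows that
$S(B)$ is $y$ or $z$. By symmetry, we assume $S(B)=y$, and we prove that
$y$ is a leader of $Y$.

Let $r\in R$, let $Z$ be a box with $y\in Z\subseteq Y\cap[y,r]$, and let
$t=S(Z)$. If $t\in P$, then $t=S(Z\cap P)=y$, by Lemma~\ref{lem:select}(i)
and because $y$ is a leader of $P$. So we suppose that $t\in Q$, and seek
a contradiction. Let
\[
C=[y,t],\qquad \alpha=(v,\sgn(z_v-y_v)).
\]
Then $S(C)=t$ by Lemma~\ref{lem:select}(i), and $\alpha\in D(y,t)$. We
apply Lemma~\ref{lem:compare} three times in the positive box $W=[y,z,r]$.

\medskip\noindent
{\bf First comparison.} The only variation forced for $(B\cap P,B\cap Q)$
is $\alpha$. Hence
\begin{equation}\label{eq:first}
\alpha\leads\beta\qquad\text{for all }\beta\in D(y,z).
\end{equation}

\noindent
{\bf Second comparison.} There is a variation $\gamma=(i,\eta)\in D(y,t)$,
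forced for $(B,C)$, such that $\gamma\leads\alpha$. Since $y\in C$, this
variation is forced because $t_i\notin B_i=[y_i,z_i]$. So $t_i-z_i$ has
the same sign as $t_i-y_i$, that is, $-\gamma\in D(t,z)$.

\medskip\noindent
{\bf Third comparison.} Define a box $E$ by
\[
E_j=\begin{cases}
[z_j,t_j]&\text{if }t_j\notin B_j,\\
\{z_j\}&\text{if }t_j\in B_j.
\end{cases}
\]
We have $z\in E\subseteq[z,t]\subseteq Q$. For every $j$, we also have
$t_j\in[y_j,r_j]\subseteq B_j\cup[z_j,r_j]$, and thus $E\subseteq[z,r]$.
Since $z$ is a leader of $Q$, we get $S(E)=z$. So there is a variation
$\beta=(j,\zeta)\in D(t,z)$, forced for $(C,E)$, such that
$\beta\leads-\gamma$.

We claim that $\beta\in D(y,z)$. Since $\beta$ is forced, $z_j\notin C_j$
or $t_j\notin E_j$. In the first case, $z_j$ is outside $[y_j,t_j]$. In
the second case, $t_j\in[y_j,z_j]$ and $t_j\neq z_j$. In both cases
$z_j-y_j$ has the same sign as $z_j-t_j$, which proves the claim.

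\medskip
Using (\ref{eq:first}), we obtain
$\gamma\leads\alpha\leads\beta\leads-\gamma$. This is impossible, since
$W$ is positive.
\cqfd

\begin{lemma}\label{lem:leader}
Every box $Y$ such that $p(Y)\in R$ has a leader.
\end{lemma}

\proof
We use induction on $|Y|$. Let $u=p(Y)$. Suppose first that $u$ is a sink
of $Y$. For every box $Z$ with $u\in Z\subseteq Y$, the state $u$ is equal
to $p(Z)$ and is a sink of $Z$, so $S(Z)=u$ by Remark~\ref{rem:sink}. Thus
$u$ is a leader of $Y$.

Otherwise, there is a transition from $u$ to a state $w=u+\eps e_v$ of
$Y$. Since $u_v$ is the element of $Y_v$ nearest to $x_v$, this transition
moves $v$ away from $x_v$. It therefore extends any direct path from $x$
to $u$, and $w\in R$. Split $Y_v$ between $u_v$ and $w_v$. This gives two
boxes $P$ and $Q$ with $p(P)=u$ and $p(Q)=w$. Each has a leader by
induction, so $Y$ has a leader by Lemma~\ref{lem:glue}.
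\cqfd

\noindent{\bf Proof of Theorem~\ref{thm:main} --~}
We assume (\ref{eq:H}) and show that $R$ contains a fixed point. Since
$p(X)=x\in R$, the box $X$ has a leader $y$ by Lemma~\ref{lem:leader}.
Suppose that $\Gamma[F]$ has a transition from $y$ to some state $z$. If
it moves away from $x$, then $z\in R$; otherwise $z\in[y,x]$. In both
cases the box $Z=\{y,z\}$ is contained in $[y,r]$ for some $r\in R$. So
$Z$ is positive and $S(Z)=y$, which contradicts
Lemma~\ref{lem:select}(ii). Hence $y\in R$ is a fixed point.

For the last assertion, take $x$ in the cyclic attractor. Then $R(x)$ is
contained in the attractor, and thus contains no fixed point.
\cqfd

\section{A variant for non-unitary transitions}

In $\Gamma(F)$, an automaton may jump over the value at which it will
eventually settle. The following example shows that such overshoots can be
unavoidable even without negative circuits, so that the method of
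Section~3 does not apply.

\begin{example}
Let $X=\{0,\dots,4\}^2$ and $F(x)=(h(x_2),h(x_1))$, where $h(0)=1$,
$h(4)=3$, and $h=2$ elsewhere. Then $G(F)$ is a positive circuit, and
$(2,2)$ is the only fixed point. The successors of $(0,4)$ in $\Gamma(F)$
are $(3,4)$ and $(0,1)$. So some automaton reverses its direction on every
path from $(0,4)$ to $(2,2)$.
\end{example}

The Hamming diameter nevertheless controls the length of a negative
circuit. This strengthens \cite[Theorem~1]{R10} in its full generality.

\begin{theorem}\label{thm:jump}
If $A$ is a cyclic attractor of $\Gamma(F)$ of Hamming diameter $\delta$,
then $G(F)$ has a negative circuit of length at most $2\delta^2$ whose
vertices belong to $\Delta(A)$.
\end{theorem}

In this section, all transitions are those of $\Gamma(F)$. For a set $K$
of automata, a \emph{$K$-path} is a path of $\Gamma(F)$ along which only
automata of $K$ move. We say that $K$ is \emph{balanced} if there are
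signs $\sigma_i\in\{-1,1\}$, $i\in K$, such that $s=\sigma_j\sigma_i$ for
every arc $(j,s,i)$ of $G(F)$ with $i,j\in K$. The next lemma refines the
usual way of reaching a fixed point in a monotone network, which is to go
up and then down (see \cite{MRRS13}).

\begin{lemma}\label{lem:balanced}
Let $K$ be balanced and let $y\in X$.
\begin{enumerate}
\item[(i)] There are two $K$-paths from $y$ whose ends differ on every
automaton that moves along some $K$-path from $y$.
\item[(ii)] There is a $K$-path from $y$ to a state $z$ such that all the
automata of $K$ are stable at $z$, and all the automata that move along
the path belong to $\Delta(y,z)$.
\end{enumerate}
\end{lemma}

\proof
Reversing the order of $X_i$ when $\sigma_i=-1$, we may assume that all
the arcs inside $K$ are positive. We consider only states that agree with
$y$ outside $K$, ordered componentwise. On these states, $f_i$ is
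non-decreasing for $i\in K$. This gives the following property, for
$L\subseteq K$:
\begin{quote}
$(*)$ If $f_i(w)\leq w_i$ for all $i\in L$, then an $L$-path that starts
at a state $\leq w$ contains only states $\leq w$. The same holds with all
the inequalities reversed.
\end{quote}

(i) Starting from $y$, perform increasing transitions in $K$ as long as
possible, and let $y^+$ be the state obtained. Define $y^-$ likewise with
decreasing transitions. By $(*)$, every $K$-path from $y$ stays between
$y^-$ and $y^+$. So every automaton that moves along such a path is in
$\Delta(y^-,y^+)$.

(ii) For $L\subseteq K$, start from $y$ and perform increasing transitions
in $L$ as long as possible, reaching a state $u^L$. Then perform
decreasing transitions in $K$ as long as possible, reaching a state $z^L$.
Thus $f_i(z^L)\geq z^L_i$ for all $i\in K$. If $M\subseteq L$, two
applications of $(*)$ give $u^M\leq u^L$ and then $z^M\leq z^L$.

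Consider the inequality $f_i(w)\leq w_i$, for $i\in K$. It holds at
$w=u^L$ if $i\in L$, it holds just after a decreasing transition of $i$,
and it is preserved by decreasing transitions in $K$. Consequently,
\begin{equation}\label{eq:stable}
\text{if $i\in L$ or $z^L_i<y_i$, then $i$ is stable at $z^L$.}
\end{equation}
Let $L$ be inclusion-minimal such that all the automata of $K$ are stable
at $z^L$. Such a set exists, since $K$ has this property by
(\ref{eq:stable}).

Suppose that $z^L_i\leq y_i$ for some $i\in L$, and let
$M=L\setminus\{i\}$. Every $j\in K\setminus M$ satisfies
$z^M_j\leq z^L_j\leq y_j$. If $z^M_j=y_j$ for such a $j$, then
\[
f_j(z^M)\leq f_j(z^L)=z^L_j\leq z^M_j,
\]
so $j$ is stable at $z^M$. The other automata of $K$ are stable at $z^M$
by (\ref{eq:stable}), which contradicts the minimality of $L$. Hence
$z^L_i>y_i$ for all $i\in L$. Since the automata of $K\setminus L$ can
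only decrease, the path from $y$ to $z^L$ has the required properties.
\cqfd

\begin{lemma}\label{lem:stage}
Let $A$ and $\delta$ be as in Theorem~\ref{thm:jump}, and let $G$ be the
subgraph of $G(F)$ induced by $\Delta(A)$. Suppose that $G$ has no
negative circuit of length at most $2\delta^2$. Then, from every $y\in A$,
there is a path to a state $z\neq y$ such that:
\begin{enumerate}
\item[(i)] the automata that move along the path are those of
$\Delta(y,z)$;
\item[(ii)] if $j$ is unstable at $z$, then $j\notin\Delta(y,z)$, and $G$
has no path of length at most $\delta$ from $j$ to $\Delta(y,z)$.
\end{enumerate}
\end{lemma}

\proof
Let $H$ be the signed graph on $\Delta(A)$ with an arc $(j,s,i)$ whenever
$G$ has a path from $j$ to $i$ of sign $s$ and of length between $1$ and
$\delta$. Then $H$ contains $G$ and has no negative circuit of length at
most $2\delta$.

Call \emph{cell} a non-empty set $K\subseteq\Delta(A)$ such that
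$|K|\leq2\delta$, the subgraph of $H$ induced by $K$ is strongly
connected, and each automaton of $K$ moves along some $K$-path from $y$.
A single vertex is considered as strongly connected, so $\{i\}$ is a cell
for each automaton $i$ unstable at $y$. In particular, cells exist.

The subgraph of $H$ induced by a cell $K$ has no elementary negative
circuit, hence no negative circuit. As it is strongly connected, all its
paths from a fixed vertex to a vertex $i$ have the same sign $\sigma_i$.
These signs show that $K$ is balanced. By Lemma~\ref{lem:balanced}(i), two
states of $A$ differ on all of $K$, so in fact $|K|\leq\delta$. It follows
that the union of two intersecting cells is a cell. The maximal cells are
thus pairwise disjoint.

We claim that some maximal cell receives no arc of $H$ from another
maximal cell. Otherwise, there are distinct maximal cells $K_1,\dots,K_m$,
with $m\geq2$, such that $H$ has an arc from each of them to the next one,
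cyclically. Choose $m$ minimal. Then there is no arc from $K_l$ to $K_k$
for $k<l<m$. Consequently, if we choose a $K_k$-path from $y$ for each
$k<m$, the moves of these paths can be performed one path after the other,
in the order $k=m-1,\dots,1$. Doing this with the first, and then with the
second, of the two paths given by Lemma~\ref{lem:balanced}(i) for each
cell, we obtain two states of $A$ that differ on all of
$K_1\cup\dots\cup K_{m-1}$. This union has thus at most $\delta$ elements.
So $K_1\cup\dots\cup K_m$ has at most $2\delta$ elements and is a cell, a
contradiction.

Let $K$ be a maximal cell given by the claim, and take the $K$-path from
$y$ to $z$ given by Lemma~\ref{lem:balanced}(ii). Some automaton of $K$ is
unstable at $y$, so $z\neq y$, and (i) holds.

Let $j$ be unstable at $z$. Then $j\in\Delta(A)\setminus K$. Since
$\Delta(y,z)\subseteq K$, it remains to show that $H$ has no arc from $j$
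to $K$. Suppose that there is one. If $j$ is unstable at $y$, then $j$
lies in another maximal cell, which contradicts the choice of $K$. If $j$
is stable at $y$, then $f_j(y)\neq f_j(z)$, so $G$ has an arc from $K$ to
$j$. Then $K\cup\{j\}$ is strongly connected in $H$ and has at most
$\delta+1\leq2\delta$ elements. Since $j$ can move at $z$, this set is a
cell, which contradicts the maximality of $K$.
\cqfd

\noindent{\bf Proof of Theorem~\ref{thm:jump} --~}
Suppose that the conclusion fails. Apply Lemma~\ref{lem:stage} repeatedly,
starting from any $y^0\in A$. We obtain an infinite path through states
$y^0,y^1,y^2,\dots$ of $A$, and non-empty sets
$M_k=\Delta(y^{k-1},y^k)$. Choose $k<l$ such that $M_k$ and $M_l$ have a
common element $i$, with $l-k$ minimal. The sets $M_{k+1},\dots,M_l$ are
pairwise disjoint. So their union $M$ is equal to $\Delta(y^k,y^l)$, and
$|M|\leq\delta$.

The automata that move between $y^k$ and $y^l$ are those of $M$. If one of
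them, say $j$, is stable at $y^k$, then the value of $f_j$ changes before
the first move of $j$. So $j$ receives an arc from an automaton of $M$
whose first move after $y^k$ comes earlier. Going backwards from $i$ in
this way, we find that $i$ is unstable at $y^k$, or that $G$ has a path of
length less than $\delta$ to $i$ from an automaton unstable at $y^k$. As
$i\in M_k$, this contradicts Lemma~\ref{lem:stage}(ii).
\cqfd

\section{Concluding remarks}

The linear dependence on $\delta$ in Corollary~\ref{cor:length} cannot be
improved.

\begin{example}\label{ex:circuit}
Let $X=\{0,1\}^n$ and $F(x)=(1-x_n,x_1,\dots,x_{n-1})$. Then $G(F)$ is a
negative circuit of length $n$. The $2n$ states $1^k0^{n-k}$ and
$0^k1^{n-k}$ form a cyclic attractor of Hamming diameter $n$. So no bound
smaller than $\delta$ can hold in Corollary~\ref{cor:length} or in
Theorem~\ref{thm:jump}.
\end{example}

The bound $\delta$ would follow, for $\Gamma[F]$, from a version of
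Theorem~\ref{thm:main} with two states. We can prove such a version in the
following case, which includes Example~\ref{ex:circuit}.

\begin{proposition}
Suppose that some automaton $v$ belongs to all the negative circuits of
$G(F)$. Then every cyclic attractor $A$ of $\Gamma[F]$ contains two states
$y,z$ such that $G_{[y,z]}$ has a negative circuit.
\end{proposition}

\proof
Suppose that $[y,z]$ is positive for all $y,z\in A$. The boxes
$X^k=\{u\in X\mid u_v=k\}$ are positive. By Lemma~\ref{lem:select},
applied to $X^{x_v}$ with a reference state $x\in A$, there is a state
$y\in A$ at which $v$ is the only unstable automaton. Let $\eps=f'_v(y)$.

Now take $y$ as reference state, and let $z=S(X^{y_v+\eps})$. Since
$p(X^{y_v+\eps})=y+\eps e_v\in A$, Lemma~\ref{lem:select} shows that
$z\in A$ and that $v$ is the only unstable automaton at $z$. Let
$B=[y,z]$. We have $S(B^{y_v})=y$ by Remark~\ref{rem:sink}, and
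$S(B^{z_v})=z$ by Lemma~\ref{lem:select}(i). By the same lemma, $S(B)$ is
$y$ or $z$, and it is a sink of $B$. As $y$ is not a sink of $B$, the
state $z$ is one, and thus $f'_v(z)=\eps$. We can now repeat the argument
with $z$ in place of $y$, indefinitely. This is impossible, since $X_v$ is
finite.
\cqfd

In the general case, a third state is needed at only one place in our
proof, namely for the box $W$ of Lemma~\ref{lem:glue}. We have not been
able to remove it, nor to show that it is necessary.

\begin{question}
Does every cyclic attractor of $\Gamma[F]$ contain two states that differ
on all the vertices of some negative circuit of $G(F)$?
\end{question}

A positive answer would be the exact counterpart of the property of pairs
of fixed points recalled in the introduction. For the non-unitary
multivalued dynamics, the order of magnitude is itself open.

\begin{question}
Can $2\delta^2$ be replaced by a linear function of $\delta$ in
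Theorem~\ref{thm:jump}?
\end{question}

\end{document}
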